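\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.3em}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aloc}{A_{p,\mathrm{loc}}}
\newcommand{\wk}[1]{\|#1\|_{\mathrm{wk}}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

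\title[Weak type weights on hyperbolic spaces]{Weak type weights for the Hardy--Littlewood maximal operator on hyperbolic spaces and the Kakeya problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25, 43A85}
\keywords{Hardy--Littlewood maximal operator, weak type, Muckenhoupt weights, real hyperbolic space, packing condition, Kakeya maximal function}

\begin{document}

\begin{abstract}
We study the weights on the real hyperbolic space $\mathbb H^n$ for which the centered maximal operator $M$ is of weak type $(p,p)$. For $p=1$ we characterise them by the local $A_1$ condition and a two-layer packing condition. For $1<p<\infty$ we give explicit necessary conditions which imply the weak type, for radii at most $R$, up to the factor $(\log R)^{1-1/p}$, and this factor is optimal. The remaining gap contains the Kakeya problem: every maximal inequality of Kakeya type on $\mathbb Z$ is equivalent to the weak type of $M$ for an explicit weight. In particular, the Kakeya maximal conjecture in $\mathbb R^d$ is equivalent to the weak type $(d,d)$ of $M$ for an explicit family of weights on the hyperbolic plane. We also answer questions of Antezana--Ombrosi and of Rana.
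\end{abstract}

\maketitle

\section{Introduction}

On $\R^n$ a single condition answers two questions. By Muckenhoupt's theorem \cite{Muc72}, the class $A_p$ describes both the strong and the weak type $(p,p)$ of the Hardy--Littlewood maximal operator for $1<p<\infty$, and $A_1$ describes the weak type $(1,1)$.

On the real hyperbolic space $\Hn$ the unweighted bounds are due to Clerc and Stein \cite{CS74} for $p>1$ and to Str\"omberg \cite{Str81} for $p=1$. Weighted estimates were first proved on trees, by Ombrosi, Rivera-R\'ios and Safe \cite{ORRS21,ORR22}, who built on the method of Naor and Tao \cite{NT10}. They were carried to $\Hn$ by Antezana and Ombrosi \cite{AO25} and to harmonic $NA$ groups by Ganguly, Rana and Sarkar \cite{GRS25}. These papers give sufficient conditions and show that the two questions now have different answers. The strong type has since been characterised by Yang, Yuan and Zhang \cite{YYZ26} on trees and by Rana \cite{Ran26} on $\Hn$, through a two-layer condition with an exponential gain.

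The weak type is an endpoint problem, in which that gain is lost. On $\Hn$ it has been characterised for radial weights \cite[Theorem~C]{Ran26}, following the tree case \cite{YYZ26}. For general weights, \cite[Remark~1.4]{AO25} and \cite[\S1.2]{Ran26} each propose a sufficient condition and ask whether it is necessary.

In this article we treat general weights. For $p=1$ we obtain a characterisation (Theorem~\ref{thmA}). For $p>1$ we obtain a characterisation up to a sharp logarithmic factor (Theorem~\ref{thmB}). We do not give an exact criterion for $p>1$. We prove instead that any such criterion must decide all Kakeya maximal estimates in all dimensions (Theorems~\ref{thmC} and~\ref{thmD}).

We use the model $\Hn=\{\xi=(\xi',\xi_n):\xi'\in\R^{n-1},\ \xi_n>0\}$, $n\ge2$, with base point $o=(0,1)$, and put $\kappa:=n-1$. A ball of radius $\varrho\ge1$ has volume comparable to $e^{\kappa\varrho}$. Let $A_\varrho f(\xi)$ be the mean of $|f|$ over $B(\xi,\varrho)$, and
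\[
 M:=\sup_{\varrho>0}A_\varrho,\qquad M_R:=\sup_{0<\varrho\le R}A_\varrho .
\]
A weight is a positive locally integrable function $w$, and $\sigma:=w^{1-p'}$. We write $\wk{\cdot}$ for the norm of an operator from $L^p(w)$ to $L^{p,\infty}(w)$. The class $\Aloc$ is defined by Muckenhoupt's condition on balls of radius at most $1$.

\subsection{Packing conditions on slices}
A \emph{grid} is one of the $3^{n-1}$ dyadic systems
\[
 \cD=\bigl\{2^{-h}\bigl([0,1)^{n-1}+k+(-1)^h\omega\bigr):h\in\Z,\ k\in\Z^{n-1}\bigr\},\qquad \omega\in\{0,\tfrac13,\tfrac23\}^{n-1}.
\]
Let $q:=2^{n-1}$. For a cube $z\in\cD$ of side $2^{-h(z)}$ and an integer $m\ge0$ we define the \emph{slice}
\[
 \Omega_z(m):=z\times\bigl(2^{-h(z)-m-1},\,2^{-h(z)-m}\bigr].
\]
Its volume is a constant times $q^m$. These are the shadow slices of \cite{Ran26}, with the light source moved to infinity. A \emph{slab} is a set $\R^{n-1}\times(2^{-N-1},2^{-N}]$, $N\in\Z$. We put $\Theta(\Omega):=\sigma(\Omega)^{p-1}$ if $p>1$ and $\Theta(\Omega):=\|w^{-1}\|_{L^\infty(\Omega)}$ if $p=1$.

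\begin{definition}[Two-layer packing class]
Let $1\le p<\infty$. We write $w\in\cP_p$ if the following holds, with $C$ independent of the grid and of $s>0$. Let $(z_i,j_i,m_i)$ be finitely many triples such that the slices $\Omega_{z_i}(m_i)$ lie in one slab and
\begin{equation}\label{eq:adm}
 q^{(p-1)(j_i+m_i)}\le s\,\Theta\bigl(\Omega_{z_i}(m_i)\bigr).
\end{equation}
Then there is a set $I$ of indices, whose cubes are pairwise disjoint, such that
\begin{equation}\label{eq:pack}
 w\Bigl(\bigcup_i\Omega_{z_i}(j_i)\Bigr)\le Cs\sum_{i\in I}q^{j_i+m_i}.
\end{equation}
\end{definition}

For $p=1$, \eqref{eq:adm} says that the essential infimum of $w$ on the slice is at most $s$. For a single triple the definition gives
\begin{equation}\label{eq:single}
 w\bigl(\Omega_z(j)\bigr)\,\Theta\bigl(\Omega_z(m)\bigr)\le Cq^{p(j+m)},
\end{equation}
which is the two-layer condition of \cite{YYZ26,Ran26} without its gain. Our second condition is a dual testing condition in the spirit of Sawyer \cite{Saw84}.

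\begin{definition}[Two-layer Carleson class]
Let $1<p<\infty$. We write $w\in\cC_p$ if, for every grid $\cD$, every $z_0\in\cD$ and all integers $0\le k\le r$,
\[
 \sum_{j=0}^k\ \sum_{\substack{z\in\cD,\ z\subset z_0\\ h(z)=h(z_0)+k-j}}\sigma\bigl(\Omega_z(r-j)\bigr)\Bigl(q^{-r}w\bigl(\Omega_z(j)\bigr)\Bigr)^{p'}\le C\,w\bigl(\Omega_{z_0}(k)\bigr).
\]
\end{definition}

\subsection{Main results}

\begin{maintheorem}[Weak type $(1,1)$]\label{thmA}
For a weight $w$ on $\Hn$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M:L^1(w)\to L^{1,\infty}(w)$ is bounded.
\item $w\in A_{1,\mathrm{loc}}\cap\cP_1$.
\item The weak type inequality holds, with a uniform constant, for the functions supported in a single slab.
\end{enumerate}
\end{maintheorem}

The packing is needed. The weight $e^{-\kappa d(o,\cdot)}$ satisfies $Mw\le Cw$, and hence \eqref{eq:single}, but $M$ is not of weak type $(1,1)$ for it \cite[\S5 and Theorem~C]{Ran26}.

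\begin{maintheorem}[Weak type $(p,p)$]\label{thmB}
Let $1<p<\infty$.
\begin{enumerate}
\item If $M:L^p(w)\to L^{p,\infty}(w)$ is bounded, then $w\in\Aloc\cap\cP_p\cap\cC_p$.
\item If $w\in\Aloc\cap\cP_p\cap\cC_p$, then $\wk{M_R}\le C_w(\log R)^{1/p'}$ for all $R\ge2$.
\item There is $w\in\Aloc\cap\cP_p\cap\cC_p$ with $\wk{M_R}\ge c(\log R)^{1/p'}$ for all $R\ge2$.
\end{enumerate}
\end{maintheorem}

The next theorem describes what lies inside this logarithmic gap. A \emph{system} is a finite family $\cK=(k_i)$ of nonzero, finitely supported functions $k_i:\Z\to[0,\infty)$. We put
\[
 \|\cK\|_p^p:=\sup_{\|c\|_{\ell^p(\Z)}\le1}\ \sum_i\sup_{t_0\in\Z}\Bigl|\sum_tk_i(t)c(t_0+t)\Bigr|^p,\qquad
 \Delta_p(\cK)^p:=\sum_i\|k_i\|_\infty^p .
\]
Thus $\|\cK\|_p$ is the norm of a maximal operator of Kakeya type, in which each kernel chooses its best translate. Testing on a point mass gives $\Delta_p(\cK)\le\|\cK\|_p$.

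\begin{maintheorem}[Universality]\label{thmC}
Let $1<p<\infty$. From any sequence of systems $\cK_1,\cK_2,\dots$ one can construct explicitly a weight $w\in A_{1,\mathrm{loc}}\cap\cC_p$ on $\Hn$ such that
\[
 \|M\|_{L^p(w)\to L^{p,\infty}(w)}\simeq1+\sup_\nu\|\cK_\nu\|_p .
\]
The constants depend only on $n$ and $p$, and both sides may be infinite. If $\sup_\nu\Delta_p(\cK_\nu)<\infty$, then also $w\in\cP_p$.
\end{maintheorem}

Let $K_\delta f(e)$ be the supremum of the means of $|f|$ over the tubes in $\R^d$ of length $1$, radius $\delta$ and direction $e\in S^{d-1}$ \cite{Bou91}. The Kakeya maximal conjecture asserts that $\|K_\delta\|_{L^d(\R^d)\to L^d(S^{d-1})}\le C_\alpha\delta^{-\alpha}$ for every $\alpha>0$. It holds for $d=2$ \cite{Cor77}, and a proof for $d=3$ appears in the preprint \cite{OAI26}; see \cite{HRZ22} for partial results in higher dimensions.

\begin{maintheorem}[Kakeya weights]\label{thmD}
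Let $n,d\ge2$, $1<p<\infty$ and $\alpha\ge d/p-1$. There is an explicit weight $w_{d,p,\alpha}\in\Aloc\cap\cP_p\cap\cC_p$ on $\Hn$ for which $M$ is of weak type $(p,p)$ if and only if
\[
 \|K_\delta\|_{L^p(\R^d)\to L^p(S^{d-1})}\le C\delta^{-\alpha},\qquad0<\delta<1 .
\]
In particular, the Kakeya maximal conjecture in $\R^d$ holds if and only if $M$ is of weak type $(d,d)$ on $\mathbb H^2$ for all the weights $w_{d,d,\alpha}$, $\alpha>0$.
\end{maintheorem}

Finally we turn to the two questions. The condition of \cite[Theorem~1.2]{AO25} is that, for some $0<\beta<1$ and $\beta\le\alpha<p$,
\begin{equation}\label{eq:AO}
 \int_{E'}A_\varrho(\chi_E)\,w\le Ce^{\kappa(\beta-1)\varrho}\,w(E)^{\alpha/p}\,w(E')^{1-\alpha/p}\qquad(\varrho\ge1;\ E,E'\subset\Hn).
\end{equation}
Condition $(\mathcal W_P)$ of \cite{Ran26}, read at the base point, requires for some $\eps>0$ that
\begin{equation}\label{eq:WP}
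 w\bigl(B(o,1)\bigr)\,\sigma\bigl(\{\xi:|d(o,\xi)-m|\le1\}\bigr)^{p-1}\le Ce^{\kappa p(1-\eps)m},\qquad m\in\mathbb N .
\end{equation}

\begin{maintheorem}[The known sufficient conditions are not necessary]\label{thmE}
For each $1<p<\infty$ there is a weight on $\Hn$ for which $M$ is of weak type $(p,p)$, while \eqref{eq:AO} and \eqref{eq:WP} fail for all admissible values of the parameters.
\end{maintheorem}

\subsection{Ideas of the proofs and new ingredients}
As in \cite{NT10,YYZ26,Ran26}, we write a spherical average at $x$ as a sum over slices attached to the ancestors of $x$. Each slice lies in a different slab. For the strong type the terms decay and can be added in norm. At the endpoint they need not decay, and we use three new arguments.

\emph{Projection to a single slab.} If one slice contributes the fraction $\theta$ to an average at $x$, then it alone gives a large average at the ancestor of $x$ at distance about $\log_q(1/\theta)$. Moving $x$ there costs $\theta^p$. The fractions add up to about $1$, so nothing is lost when $p=1$.

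\emph{The weight orients the tree.} Apart from a negligible part, $w$ must decrease on average along every stretch of length $l\simeq\log R$ of the path from $x$ to a source point $y$. Hence the path to a given $y$ can turn at only $l$ places. This gives the sharp logarithm.

\emph{Kernels are written as words.} For a critical weight on a binary tree, and for functions which are essentially constant on each level, the maximal function at a vertex is $\sup_{t_0}\sum_t\phi(t)c(t_0+t)$. The kernel $\phi$ is read off the last letters of the vertex, and $t_0$ is fixed by the radius. We single out the vertices with prescribed endings by attaching rays to them. We repeat this over so many levels that a martingale cannot adapt to the endings.

\subsection{Organization}
Section~\ref{sec:prelim} reduces the problem to trees, and Section~\ref{sec:cond} interprets $\cP_p$ and $\cC_p$. Theorem~\ref{thmA} and Theorem~\ref{thmB}(a),(b) are proved in Section~\ref{sec:general}. Section~\ref{sec:model} studies a model tree, which is used in Section~\ref{sec:univ} to prove Theorem~\ref{thmC}. The remaining statements are derived in Section~\ref{sec:app}, and Section~\ref{sec:remarks} contains open questions.

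\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Implicit constants depend on $n$ and $p$, and in Sections~\ref{sec:prelim}--\ref{sec:general} also on the constants in the hypotheses on $w$. Functions on trees are nonnegative, and $F(E):=\sum_{x\in E}F(x)$. We write $\|F\|$ and $\|F\|_{p,\infty}$ for the norms in $\ell^p(W)$ and $\ell^{p,\infty}(W)$, where $W$ is the weight on the tree.

\subsection{Standard tools}
For $p>1$ the space $L^{p,\infty}(w)$ is normable, and $\int_E|g|\,w\lesssim\|g\|_{L^{p,\infty}(w)}w(E)^{1/p'}$. For any measure $\mu$ and any $\tau>1$ the dyadic maximal function $g^*$ is bounded on $L^\tau(\mu)$ (Doob's inequality). If $\lambda_z\ge0$ and $\sum_{z\subset z_0}\lambda_z\le C\mu(z_0)$ for all $z_0$, then $\sum_z\lambda_z\av{|g|}z^\tau\le C_\tau C\int|g|^\tau d\mu$, where $\av gz$ is the $\mu$-mean over $z$ (Carleson embedding).

The operator $M_1$ is of weak type $(p,p)$ if and only if $w\in\Aloc$, and the necessity uses only functions supported in balls of radius at most $1$; see \cite[\S2.5]{Ran26}. Finally, the formula $\cosh d(\xi,\zeta)=1+|\xi-\zeta|^2/(2\xi_n\zeta_n)$ gives
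\begin{equation}\label{eq:dist}
 e^{d(\xi,\zeta)}\simeq\frac{(|\xi'-\zeta'|+\xi_n+\zeta_n)^2}{\xi_n\zeta_n}.
\end{equation}

\subsection{Reduction to trees}
We regard the cubes of a grid as vertices, each with $q$ children, and call $h(x)$ the \emph{level} of $x$. Let $a_j(x)$ be the $j$-th ancestor of $x$, with $a_0(x)=x$. We identify $x$ with the box $\Omega_x(0)$, so that $\Omega_z(m)$ becomes the set of descendants of $z$ which lie $m$ levels below it. For integers $r\ge0$ put
\begin{equation}\label{eq:ops}
 S_rF(x):=q^{-r}\sum_{j=0}^rF\bigl(\Omega_{a_j(x)}(r-j)\bigr),\qquad \cM_R:=\max_{r\le R}S_r,\qquad\cM:=\sup_rS_r .
\end{equation}
We also use the single-slice operator $\cN F(x):=\sup_{j,m\ge0}q^{-j-m}F(\Omega_{a_j(x)}(m))$, which satisfies $\cN\le\cM$.

\begin{lemma}\label{lem:disc}
Let $\xi\in\Hn$. For each grid $\cD$ let $F_\cD(x):=\int_{\Omega_x(0)}|f|$, and let $x_\cD$ be the vertex whose box contains $\xi$. Then
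\[
 S_rF_\cD(x_\cD)\lesssim A_{r\log2+C}f(\xi),\qquad A_\varrho f(\xi)\lesssim\sum_\cD\cM_{C\varrho}F_\cD(x_\cD)\quad(\varrho\ge1).
\]
\end{lemma}

\begin{proof}
If $\xi\in\Omega_z(j)$ and $\zeta\in\Omega_z(m)$, then $e^{d(\xi,\zeta)}\lesssim2^{j+m}$ by \eqref{eq:dist}. The slices in \eqref{eq:ops} are disjoint, so the first inequality follows.

Conversely, let $d(\xi,\zeta)<\varrho$ and $t:=|\xi'-\zeta'|+\xi_n+\zeta_n$. By the one-third trick, some grid has a cube $z$ containing $\xi'$ and $\zeta'$ with side between $t$ and $Ct$. Then $\xi\in\Omega_z(j)$ and $\zeta\in\Omega_z(m)$ with $2^{j+m}\lesssim e^\varrho$. Hence $\int_{B(\xi,\varrho)}|f|\le\sum_\cD\sum_{2^r\le Ce^\varrho}q^rS_rF_\cD(x_\cD)$, which gives the second inequality.
\end{proof}

Let $w\in\Aloc$ and $W(x):=w(\Omega_x(0))$. The boxes have equal volumes and bounded diameters, so $W(x)\Theta(\Omega_x(0))\simeq1$. In the definitions of $\cP_p$ and $\cC_p$ we may therefore replace $w$ by $W$, and $\sigma$ by $\Sigma:=W^{1-p'}$. For $p=1$ we replace $\Theta(\Omega)$ by $\max_\Omega W^{-1}$.

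H\"older's inequality gives $\|F_\cD\|\lesssim\|f\|_{L^p(w)}$. Moreover, every $F$ equals $F_\cD$ for a function $f$ which is constant on boxes and has comparable norm. So Lemma~\ref{lem:disc} transfers weak type bounds in both directions. In particular,
\begin{equation}\label{eq:red}
 \wk{M_R}\lesssim1+\max_\cD\wk{\cM_{CR}} .
\end{equation}

\section{The two conditions}\label{sec:cond}

In this section and the next, $w\in\Aloc$ and we work in a fixed grid.

\begin{lemma}\label{lem:P}
Let $1\le p<\infty$. Then $\cP_p$ holds if and only if $\|\cN F\|_{p,\infty}\lesssim\|F\|$ for all $F$ supported on a single level.
\end{lemma}

\begin{proof}
Assume the inequality, and take triples satisfying \eqref{eq:adm}. Put $\Omega_i:=\Omega_{z_i}(m_i)$ and $d_i:=q^{j_i+m_i}$. We use the usual greedy filling. Start with $F=0$ and go through the indices in order of increasing cube size. If $F(\Omega_i)<d_i$, increase $F$ inside $\Omega_i$ until $F(\Omega_i)=d_i$, keeping $F^{p-1}W\le s$ on the support of $F$. This is possible by \eqref{eq:adm}. Indeed, if $p>1$ the constraint reads $F\le s^{1/(p-1)}\Sigma$, and $s^{1/(p-1)}\Sigma(\Omega_i)\ge d_i$. If $p=1$, then $\Omega_i$ contains a vertex with $W\le s$.

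Consider the maximal cubes among those at which $F$ was increased. For each of them, put in $I$ the last index with this cube at which an increase took place. No mass enters the cube afterwards, so the total mass of $F$ is $\sum_{i\in I}d_i$. Thus $\|F\|^p\le s\sum_{i\in I}d_i$. Since $\cN F\ge1$ on $\bigcup_i\Omega_{z_i}(j_i)$, we obtain \eqref{eq:pack}.

Conversely, assume $\cP_p$, and let $F$ be finitely supported on level $N$. The set $\{\cN F>1\}$ is the union of the slices $\Omega_z(j)$ over the finitely many triples with $h(z)+m=N$ and $F(\Omega_z(m))>q^{j+m}$. Put such a triple in class $k\in\Z$ if
\[
 2^k<q^{(p-1)(j+m)}/\Theta(\Omega_z(m))\le2^{k+1}.
\]
For $y$ on level $N$ let $\Phi(y):=\sup_{\Omega\ni y}F(\Omega)^{p-1}/\Theta(\Omega)$, the supremum being over slices. Then $\Phi>2^k$ on $\Omega_z(m)$ for every triple of class $k$. Applying \eqref{eq:pack} to each class with $s=2^{k+1}$, we get
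\[
 W(\{\cN F>1\})\lesssim\sum_k2^kF(\{\Phi>2^k\})\lesssim\sum_yF(y)\Phi(y).
\]
If $p=1$, then $\Phi=W$. If $p>1$, then $\Phi^{1/(p-1)}$ is the dyadic maximal function of $F/\Sigma$ with respect to $\Sigma$, and we use the inequalities of H\"older and Doob. In both cases the last sum is $\lesssim\|F\|^p$.
\end{proof}

\begin{lemma}\label{lem:C}
If $1<p<\infty$ and $\sup_r\wk{S_r}<\infty$, then $\cC_p$ holds.
\end{lemma}

\begin{proof}
Fix $z_0$, $k$ and $r$. The slices $\Omega_z(r-j)$ in the definition of $\cC_p$ are pairwise disjoint, because different values of $j$ give different levels. For every $F$,
\[
 \sum_{j,z}F\bigl(\Omega_z(r-j)\bigr)\,q^{-r}W\bigl(\Omega_z(j)\bigr)\le\sum_{x\in\Omega_{z_0}(k)}W(x)S_rF(x)\lesssim\|F\|\,W\bigl(\Omega_{z_0}(k)\bigr)^{1/p'}.
\]
The claim follows by duality.
\end{proof}

Taking $m=0$ or $j=0$ in \eqref{eq:single}, we see that $\cP_p$ implies
\begin{equation}\label{eq:growth}
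 W\bigl(\Omega_z(j)\bigr)\lesssim q^{pj}W(z),\qquad\text{and for }p>1,\qquad\Sigma\bigl(\Omega_z(m)\bigr)\lesssim q^{p'm}\Sigma(z).
\end{equation}

\section{General weights: proof of Theorems~\ref{thmA} and~\ref{thmB}(a),(b)}\label{sec:general}

\begin{proposition}\label{prop:main}
Let $1\le p<\infty$. Assume $\cP_p$, and if $p>1$ assume also $\cC_p$. Then $\wk{\cM_R}\lesssim(\log R)^{1-1/p}$ for $R\ge2$.
\end{proposition}

Let $F$ be finitely supported. Then $E:=\{1<\cM_RF\le2\}$ is finite, and it suffices to prove
\begin{equation}\label{eq:goal}
 W(E)\lesssim(\log R)^{p-1}\|F\|^p ,
\end{equation}
since we can apply this to $2^{-k}F$ and sum over $k\ge0$. We may replace $E$ by its part on the levels in one residue class modulo $3$.

\subsection{Stems and projections}
For $x\in E$ choose $r=r(x)\le R$ with $S_rF(x)>1$, and put
\[
 \theta_j(x):=q^{-r}F\bigl(\Omega_{a_j(x)}(r-j)\bigr),\qquad0\le j\le r .
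\]
Let $J(x)$ be the largest $j$ with $\sum_{i\ge j}\theta_i(x)\ge\frac12$. The \emph{stem} of $x$ is $\{a_j(x):j\le J(x)\}$. Let $\cJ(x)$ be the set of $j\le J(x)$ with $\theta_j(x)>q^{-j}/16$. The indices $j>J(x)$ carry less than $\frac12$, and $\sum_jq^{-j}/16\le\frac18$. Therefore
\begin{equation}\label{eq:38}
 \sum_{j\in\cJ(x)}\theta_j(x)\ge\frac38 .
\end{equation}

\begin{lemma}\label{lem:stem}
Two points of $E$ whose stems meet have the same level.
\end{lemma}

\begin{proof}
Let $a_j(x)=a_{\tilde j}(\tilde x)$ with $\tilde j\le j\le J(x)$, and put $\tilde r:=r(x)-j+\tilde j\le R$. The slices of $x$ with index $i\ge j$ all occur in $S_{\tilde r}F(\tilde x)$. Hence $2\ge S_{\tilde r}F(\tilde x)\ge\frac12q^{j-\tilde j}$, so that $j-\tilde j\le2$. But $j-\tilde j=h(x)-h(\tilde x)$ is a multiple of $3$.
\end{proof}

\begin{lemma}[Projection]\label{lem:proj}
$\displaystyle\sum_{x\in E}W(x)\sum_{j\in\cJ(x)}\theta_j(x)^p\lesssim\|F\|^p$.
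\end{lemma}

\begin{proof}
Let $F_N$ be the restriction of $F$ to level $N$. Given $x\in E$ and $j\in\cJ(x)$, let $k\in[0,j]$ be the least integer with $\theta_j(x)>q^{-k}/16$. Since $\theta_j(x)\le2$, we have $\theta_j(x)\lesssim q^{-k}$. Put $z:=a_k(x)$ and $N:=h(x)+r(x)-2j$. Then
\[
 \cN F_N(z)\ge q^{k}\theta_j(x)>\tfrac1{16}.
\]
The vertex $z$ is in the stem of $x$. By Lemma~\ref{lem:stem} it determines $h(x)$, and hence $k=k(z)$. Also, $x$ and $N$ determine $j$. By \eqref{eq:growth} and Lemma~\ref{lem:P}, the sum is therefore at most a constant times
\[
 \sum_N\ \sum_{z:\,\cN F_N(z)>1/16}q^{-pk(z)}W\bigl(\Omega_z(k(z))\bigr)\lesssim\sum_NW\bigl(\{\cN F_N>\tfrac1{16}\}\bigr)\lesssim\sum_N\|F_N\|^p .\qedhere
\]
\end{proof}

For $p=1$, \eqref{eq:goal} follows from \eqref{eq:38} and Lemma~\ref{lem:proj}. From now on $p>1$, and $l:=\lceil C_0\log R\rceil$, where $C_0$ is large.

\subsection{Three exceptional sets}
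Let $E_1$ be the set of $x\in E$ with $\sum_{j\in\cJ(x)}\theta_j(x)^p>8^{-p}(2l)^{1-p}$. By Lemma~\ref{lem:proj}, $W(E_1)\lesssim l^{p-1}\|F\|^p$. By H\"older's inequality,
\begin{equation}\label{eq:few}
 \text{if }x\notin E_1,\text{ then any $2l$ indices of $\cJ(x)$ carry at most }\tfrac18 .
\end{equation}

Call a vertex $u$ \emph{rising} if $W(u)\ge W(a_l(u))$, and \emph{falling} otherwise. Let $y\in\Omega_{a_j(x)}(m)$. We call $(x,j,y)$ \emph{bad} if $a_i(x)$ is falling for some $0\le i\le j-l$, or if $a_i(y)$ is rising for some $0\le i\le m-l$. Put
\[
 \mathcal BF(x):=\sum_{j,m\le R}q^{-j-m}\sum_{\substack{y\in\Omega_{a_j(x)}(m)\\ (x,j,y)\text{ bad}}}F(y).
\]

\begin{lemma}
If $C_0$ is large enough in terms of $p$, then $\|\mathcal BF\|\lesssim\|F\|$.
\end{lemma}

\begin{proof}
Fix $j$, $m$, $i$ and one of the two kinds of badness. The corresponding operator is $F\mapsto q^{-j-m}\sum_zF(Y_z)\chi_{X_z}$, with $X_z\subset\Omega_z(j)$ and $Y_z\subset\Omega_z(m)$. The sets $X_z$ are disjoint, and so are the sets $Y_z$. Hence the $p$-th power of its norm is at most $q^{-p(j+m)}\sup_zW(X_z)\Sigma(Y_z)^{p-1}$.

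For the first kind, \eqref{eq:growth} gives
\[
 W(X_z)\lesssim q^{pi}\sum_{u\in\Omega_z(j-i)\text{ falling}}W(u)\le q^{pi}q^l\,W\bigl(\Omega_z(j-i-l)\bigr)\lesssim q^{pj-(p-1)l}W(z).
\]
For the second kind, $\Sigma(u)\le\Sigma(a_l(u))$ when $u$ is rising, and the same computation gives $\Sigma(Y_z)\lesssim q^{p'm-(p'-1)l}\Sigma(z)$. We bound the other factor by \eqref{eq:growth} and sum over $j,m,i$. The norm of $\mathcal B$ is then $\lesssim R^3(q^{-l/p'}+q^{-l/p})\lesssim1$.
\end{proof}

Thus $E_2:=\{x\in E:\mathcal BF(x)>\frac18\}$ satisfies $W(E_2)\lesssim\|F\|^p$.

Let $E_{h,r}:=\{x\in E:h(x)=h,\ r(x)=r\}$. For a vertex $z$ with $j:=h-h(z)\ge0$ put
\[
 \psi_{h,r}(z):=\frac{W(E_{h,r}\cap\Omega_z(j))}{W(\Omega_z(j))},\qquad\text{and for }h(x)=h,\qquad\psi^*_{h,r}(x):=\sup_{i\ge0}\psi_{h,r}(a_i(x)).
\]
Let $\tau:=\min\{p,p'\}$. Doob's inequality on level $h$ gives $\sum_{h(x)=h}W(x)\psi_{h,r}^*(x)^\tau\lesssim W(E_{h,r})$. Summing over $h$ and $r$, we find a constant $K$ such that
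\[
 E_3:=\Bigl\{x\in E:\sum_r\psi^*_{h(x),r}(x)^\tau>K\Bigr\}\qquad\text{satisfies}\qquad W(E_3)\le\tfrac12W(E).
\]

\subsection{Proof of Proposition~\ref{prop:main}}
Let $E':=E\setminus(E_1\cup E_2\cup E_3)$ and $x\in E'$. Let $j^*$ be the least $i$ such that $a_i(x)$ is falling, with $j^*=\infty$ if there is none. From the sum in \eqref{eq:38} we remove the indices with $j>J(x)-l$ or $j^*\le j<j^*+l$, and then all bad triples. By \eqref{eq:few} and since $x\notin E_2$, at least $\frac18$ remains. All triples with $j\ge j^*+l$ are bad, so $a_j(x)$ is rising in every remaining term.

For a vertex $y$, let $Z(y)$ be the set of ancestors $z=a_m(y)$, $m\ge0$, with the following properties:
\begin{itemize}
\item $z$ is rising, and no $a_i(y)$ with $i\le m-l$ is rising;
\item $z=a_j(x)$ for some $x\in E'$ and some $j\le J(x)-l$.
\end{itemize}
By Lemma~\ref{lem:stem}, such a $z$ determines $h=h(x)$ and $j=h-h(z)$. With $r:=j+m$ we put
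\[
 \Pi(z,y):=q^{-r}W\bigl(\Omega_z(j)\bigr),\qquad\psi(z,y):=\psi_{h,r}(z).
\]
Summing the remaining terms against $W$, we obtain
\begin{equation}\label{eq:dual}
 \tfrac18W(E')\le\sum_yF(y)U(y),\qquad U(y):=\sum_{z\in Z(y)}\Pi(z,y)\psi(z,y).
\end{equation}

By the first property, $Z(y)$ lies among $l$ consecutive ancestors of $y$, starting with the lowest rising one. Let $x_0\in E'$ be a point associated with the lowest element of $Z(y)$. By the second property, all of $Z(y)$ lies in the stem of $x_0$. So $h=h(x_0)$ for every $z\in Z(y)$, and the radii $r=h+h(y)-2h(z)$ are distinct. Since $x_0\notin E_3$, it follows that $\sum_{z\in Z(y)}\psi(z,y)^\tau\le K$.

We apply H\"older's inequality with $\frac1{p'}+(\frac1\tau-\frac1{p'})+\frac1{\tau'}=1$. As $\tau'\ge p'$, it gives
\[
 U(y)\le\Bigl(\sum_z\Pi^{p'}\psi^\tau\Bigr)^{1/p'}K^{1/\tau-1/p'}\,l^{1/\tau'}\lesssim l^{1/p'}\Bigl(\sum_z\Pi^{p'}\psi^\tau\Bigr)^{1/p'}.
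\]
Consequently, with $j=h-h(z)$,
\[
 \sum_y\Sigma(y)U(y)^{p'}\lesssim l\sum_{h,r}\ \sum_{z:\,0\le j\le r}\Sigma\bigl(\Omega_z(r-j)\bigr)\Bigl(q^{-r}W\bigl(\Omega_z(j)\bigr)\Bigr)^{p'}\psi_{h,r}(z)^\tau .
\]
For fixed $h$ and $r$, condition $\cC_p$ says that the coefficients of $\psi_{h,r}(z)^\tau$ satisfy the Carleson condition for the measure $W$ on level $h$. So the inner sum is $\lesssim W(E_{h,r})$, and the total is $\lesssim l\,W(E)$. By \eqref{eq:dual},
\[
 \tfrac12W(E)\le W(E_1)+W(E_2)+W(E')\lesssim l^{p-1}\|F\|^p+\|F\|\,\bigl(l\,W(E)\bigr)^{1/p'} .
\]
Since $W(E)$ is finite, this implies \eqref{eq:goal}.\qed

\begin{proof}[\textbf{Proof of Theorem~\ref{thmA} and of Theorem~\ref{thmB}(a),(b)}]
Suppose that the weak type inequality holds for functions supported in one slab. A ball of radius at most $1$ meets boundedly many slabs, so $w\in\Aloc$. Lemmas~\ref{lem:disc} and~\ref{lem:P} then give $w\in\cP_p$. If $p>1$ and $M$ is of weak type, then $w\in\cC_p$ by Lemmas~\ref{lem:disc} and~\ref{lem:C}. The converse statements follow from \eqref{eq:red} and Proposition~\ref{prop:main}, with $R\to\infty$ when $p=1$.
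\end{proof}

\section{A model tree}\label{sec:model}

From now on $1<p<\infty$ and $q:=4^{n-1}$, except in references to $\cP_p$ and $\cC_p$. Let $T_0$ be the tree of finite words in the letters $0,1$. Let $T$ consist of the words $v2^s$ with $v\in T_0$ and $s\ge0$, where $2^s$ denotes $s$ copies of the letter $2$. Thus a \emph{ray} $\{v2^s:s\ge1\}$ is attached to each $v\in T_0$. The level $h$ is the length of a word, and $d_T$ is the tree distance. We define $S_r$, $\cM_R$ and $\cM$ on $T$ by \eqref{eq:ops}, omitting the terms with $j>h(x)$, and we put $S_r:=0$ for $r<0$.

\subsection{The weight}
Let $\gamma:=2^{-1/p}$ and $\eta:=\gamma q^{-2}$. Let $\mu$ be the Bernoulli measure on infinite binary words which gives the letter $0$ probability $\eta$. We identify $v\in T_0$ with its cylinder, and write $\av gv$ for the $\mu$-mean of $g$ over it. Given a function $\epsilon:T_0\to[0,1]$, we define
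\begin{equation}\label{eq:W}
 W(v):=q^{-ph(v)}\mu(v)^{1-p},\qquad W(v2^s):=W(v)\max\{1,\epsilon(v)q^{ps}\}\qquad(v\in T_0).
\end{equation}
The values of $W$ at neighbouring vertices are comparable.

Put $b(v):=q^{2h(v)}\mu(v)$. Appending $0$ multiplies $b$ by $\gamma$, and appending $1$ multiplies it by $\Lambda:=q^2-\gamma\ge15$. Since $\eta\gamma^{-p}+(1-\eta)\Lambda^{-p}\le\frac18+\frac1{15}<\frac14$, we have, for $z\in T_0$,
\begin{equation}\label{eq:decay}
 \sum_{v\in\Omega_z(j)\cap T_0}\mu(v)\Bigl(\frac{b(z)}{b(v)}\Bigr)^p\le4^{-j}\mu(z),\quad\text{that is,}\quad W\bigl(\Omega_z(j)\cap T_0\bigr)\le4^{-j}q^{pj}W(z).
\end{equation}

We write a function $F$ supported on $T_0$ as $F(v)=q^{N}\mu(v)g_N(v)$, $N=h(v)$. We regard $g_N$ as a function of the first $N$ letters of an infinite word, and put $g_N:=0$ for $N<0$. With $\Gamma:=(\sum_Ng_N^p)^{1/p}$ we have
\begin{equation}\label{eq:param}
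 \|F\|^p=\int\Gamma^pd\mu,\qquad F\bigl(\Omega_z(m)\bigr)=q^N\mu(z)\av{g_N}z\quad(N=h(z)+m).
\end{equation}
It follows that, for $v\in T_0$,
\begin{equation}\label{eq:formula}
 W(v)\,S_rF(v)^p=\mu(v)\Bigl(\sum_{j\le\min\{r,h(v)\}}\frac{b(a_j(v))}{b(v)}\,\av{g_{h(v)+r-2j}}{a_j(v)}\Bigr)^p .
\end{equation}

\begin{lemma}\label{lem:carl}
Let $c>0$, and let $D(z)=cq^{h(z)}\mu(z)$ or $D(z)=c\mu(z)$ on $T_0$. Then, for $g\ge0$ and uniformly in $c$,
\[
 \sum_{z:\,D(z)\av gz>1}\mu(z)D(z)^{-p}\lesssim\int g^pd\mu .
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_k:=\{z:2^k<D(z)\le2^{k+1}\}$ and $z_0\in\mathcal F_k$. The descendants of $z_0$ in $\mathcal F_k$ have total mass $\lesssim\mu(z_0)$. In the first case, there are at most $2^i$ of them $i$ levels below $z_0$, each has mass at most $2q^{-i}\mu(z_0)$, and $q\ge4$. In the second case they lie within boundedly many levels of $z_0$.

Passing to maximal elements, we see that the $z\in\mathcal F_k$ with $\av gz>2^{-k-1}$ have total mass $\lesssim\mu(\{g^*>2^{-k-1}\})$. We multiply by $2^{-kp}$, sum over $k$ and use Doob's inequality.
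\end{proof}

\subsection{The effect of the rays}
Let $C(\epsilon)$ be the least constant such that
\begin{equation}\label{eq:Ceps}
 \sum_{v\in T_0}\epsilon(v)W(v)\,\cM F(v)^p\le C(\epsilon)^p\|F\|^p
\end{equation}
for all $F$ supported on $T_0$. Let $C_1(\epsilon)$ be the least constant for $F$ supported on one level of $T_0$. The next result shows that the rays turn the weak type inequality into the strong type inequality \eqref{eq:Ceps}.

\begin{proposition}\label{prop:rays}
On $(T,W)$ the following hold.
\begin{enumerate}
\item $\wk\cM\simeq1+C(\epsilon)$.
\item $\|\cM F\|_{p,\infty}\lesssim(1+C_1(\epsilon))\|F\|$ if $F$ is supported on one level.
\item $\sup_r\wk{S_r}\lesssim1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $F$ and the point lie in $T_0$.} Let $PF(z):=\sup_mq^{-m}F(\Omega_z(m))$ and $D(z):=q^{h(z)}\mu(z)$. By \eqref{eq:param}, $PF(z)\le D(z)\av\Gamma z$. Since $W=\mu D^{-p}$, Lemma~\ref{lem:carl} shows that $P$ is of weak type on $T_0$. Now $\cM F(v)\le\sum_jq^{-j}PF(a_j(v))$, and by \eqref{eq:decay} the $j$-th term has weak norm $\lesssim4^{-j/p}\|F\|$. So $\cM$ is of weak type on $T_0$.

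\emph{Step 2: $F$ is supported on $T_0$.} Then $S_rF(v2^s)=q^{-s}S_{r-s}F(v)$, and therefore
\[
 W(\{\cM F>\lambda\})=\sum_{v\in T_0}\ \sum_{s\ge0:\,q^s\lambda<\cM F(v)}W(v)\max\{1,\epsilon(v)q^{ps}\}.
\]
By Step 1 this is $\lesssim\lambda^{-p}\bigl(\|F\|^p+\sum_v\epsilon(v)W(v)\cM F(v)^p\bigr)$. Keeping only the largest $s$ for each $v$, we also get
\begin{equation}\label{eq:lower}
 \lambda^pW(\{\cM F>\lambda\})\ge q^{-p}\sum_{v\in T_0:\,\cM F(v)>\lambda}\epsilon(v)W(v)\cM F(v)^p .
\end{equation}
Letting $\lambda\to0$, and noting that $\cM F\ge F$, we obtain the lower bound in (a). We also have the upper bounds in (a) and (b) for these $F$.

For (c) we write $S_rF(v2^s)=\sum_jq^{-r}F(\Omega_{a_j(v)}(r-s-j))$ and use $W(v2^s)\le q^{ps}W(v)$. By \eqref{eq:decay}, with $t=s+j$, the set where the $j$-th term exceeds $\lambda$ has weight at most
\[
 4^{-j}\sum_{z\in T_0}\ \sum_{t\le r:\ q^{-r}F(\Omega_z(r-t))>\lambda}q^{pt}W(z).
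\]
Put $N:=h(z)+r-t$ and $D_N(z):=q^{N-r}\mu(z)$. The condition in the sum is $D_N(z)\av{g_N}z>\lambda$, and the summand is $\mu(z)D_N(z)^{-p}$. Applying Lemma~\ref{lem:carl} for each $N$, we obtain the bound $C4^{-j}\lambda^{-p}\|F\|^p$. Summing the weak norms over $j$ gives (c) for these $F$.

\emph{Step 3: general $F$.} For $s\ge0$ define $F^{s}$ on $T_0$ by $F^s(v):=q^{-s}F(v2^s)$. Then $\|F^s\|\le q^{-s}\|F\|$. If $F$ is supported on one level, so is $F^s$. The terms of $S_rF(x)$ with $a_j(x)\in T_0$ add up to $\sum_sS_{r-s}F^s(x)$, which is handled by Step 2.

Each of the other terms involves a single point of the ray of $x$, at distance $|r-2j|$ from $x$. Since $\sum_{j=0}^rq^{|r-2j|-r}\lesssim1$, their sum is $\lesssim\sup_yq^{-d_T(x,y)}F(y)$, where $y$ runs over that ray. On a ray, $W(x)\le q^{pd_T(x,y)}W(y)$. So the points $x$ of the ray of $y$ with $q^{-d_T(x,y)}F(y)>\lambda$ have weight $\lesssim\lambda^{-p}F(y)^pW(y)$. Summing over $y$ finishes the proof.
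\end{proof}

\section{Weights built from kernels: proof of Theorem~\ref{thmC}}\label{sec:univ}

\subsection{Encoding the kernels}
Fix $\nu$, which we often omit from the notation. After translating the kernels, we may assume that every $k_i$ in $\cK_\nu$ is supported in $[0,\ell]$. Let $\tilde k_i(t):=\max_{t'}k_i(t')\gamma^{|t-t'|}$, so that $\gamma\le\tilde k_i(t+1)/\tilde k_i(t)\le\gamma^{-1}$.

We define a binary word $u_i$ of length $\ell$ and numbers $\phi_i(0),\dots,\phi_i(\ell)$. Start with $\phi_i(0):=\tilde k_i(0)$. If $\gamma\phi_i(t)\ge\tilde k_i(t+1)$, the next letter is $0$ and $\phi_i(t+1):=\gamma\phi_i(t)$. Otherwise the next letter is $1$ and $\phi_i(t+1):=\Lambda\phi_i(t)$. By induction, $\tilde k_i\le\phi_i\le(\Lambda/\gamma)\tilde k_i$ on $[0,\ell]$. Convolution with $\gamma^{|t|}$ is bounded on $\ell^p(\Z)$, and so
\begin{equation}\label{eq:phi}
 k_i\le\phi_i,\qquad\|\phi_i\|_\infty\lesssim\|k_i\|_\infty,\qquad\|(\phi_i)_i\|_p\lesssim\|\cK_\nu\|_p .
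\end{equation}

Let $o_\nu:=1^\nu0\in T_0$. The cylinders $o_\nu$ are pairwise disjoint. Put
\[
 G_\nu:=\Bigl\lceil(\ell+1)^{p+1}\eta^{-\ell}\Bigl(1+\sum_i\|\phi_i\|_\infty^p\Bigr)\Bigr\rceil ,
\]
and let $Z_\nu$ be the set of $z\in T_0$ which begin with $o_\nu$ and satisfy $h(z)<h(o_\nu)+G_\nu$. For $v\in T_0$ beginning with $o_\nu$ we define
\[
 \epsilon(v):=\frac1{G_\nu}\sum_{i:\ v\in Z_\nu u_i}\frac{\phi_i(\ell)^p}{\mu(u_i)} ,
\]
and we put $\epsilon(v):=0$ for all other $v$. Since $\mu(u_i)\ge\eta^\ell$, we have $\epsilon\le1$.

\begin{proposition}\label{prop:encode}
$C(\epsilon)\simeq\sup_\nu\|\cK_\nu\|_p$ and $C_1(\epsilon)\lesssim\sup_\nu\Delta_p(\cK_\nu)$.
\end{proposition}

\begin{proof}
Let $z\in Z_\nu$, and let $z_{i,t}$ be $z$ followed by the first $t$ letters of $u_i$. By construction, $b(z_{i,t})/b(z)=\phi_i(t)/\phi_i(0)$. We apply \eqref{eq:formula} at $v=zu_i$ and put $t=\ell-j$ for $j\le\ell$. This gives
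\begin{equation}\label{eq:ident}
 \sum_v\epsilon(v)W(v)\cM F(v)^p=\sum_\nu\frac1{G_\nu}\sum_{z\in Z_\nu}\mu(z)\sum_i\sup_r\Psi_{i,r}(z)^p,
\end{equation}
where, with $N:=h(z)-\ell+r$,
\[
 \Psi_{i,r}(z):=\sum_{t=\max\{0,\ell-r\}}^\ell\phi_i(t)\av{g_{N+2t}}{z_{i,t}}+\phi_i(0)\sum_{j=1}^{\min\{h(z),r-\ell\}}\frac{b(a_j(z))}{b(z)}\av{g_{N-2j}}{a_j(z)} .
\]

\emph{Lower bound.} Fix $\nu$, and let $c\ge0$ be finitely supported on $\Z$. Translate $c$ so that its support begins at $H:=h(o_\nu)+G_\nu+\ell$. Put $g_{2t}:=c(t)\chi_{o_\nu}$, and $g_N:=0$ for odd $N$. Then $\|F\|^p=\mu(o_\nu)\|c\|_{\ell^p}^p$. For $t_0\ge H-\ell$ the radius $r:=2t_0-h(z)+\ell$ is at least $\ell$, and
\begin{equation}\label{eq:test}
 \Psi_{i,r}(z)\ge\sum_tk_i(t)c(t_0+t).
\end{equation}
For smaller $t_0$ the right-hand side vanishes. Since $\sum_{z\in Z_\nu}\mu(z)=G_\nu\mu(o_\nu)$, \eqref{eq:ident} gives $C(\epsilon)\ge\|\cK_\nu\|_p$.

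\emph{Upper bound.} Let $Y_\nu:=\int_{o_\nu}(\Gamma^*)^pd\mu$. By Doob's inequality, $\sum_\nu Y_\nu\lesssim\|F\|^p$. Put $e(z',z)^p:=\sum_N\bigl(\av{g_N}{z'}-2\av{g_N}z\bigr)_+^p$. Then $\sup_r\Psi_{i,r}(z)\le\mathrm I_i+\mathrm{II}_i+\mathrm{III}_i$, where
\begin{gather*}
 \mathrm I_i:=2\sup_{N\in\Z}\sum_{t=0}^\ell\phi_i(t)\av{g_{N+2t}}z,\qquad
 \mathrm{II}_i:=\|\phi_i\|_\infty\sum_{t=0}^\ell e(z_{i,t},z),\\
 \mathrm{III}_i:=\phi_i(0)\sum_{j=1}^{h(z)}\frac{b(a_j(z))}{b(z)}\av\Gamma{a_j(z)} .
\end{gather*}
We estimate their contributions to the $\nu$-th term of \eqref{eq:ident}.

For the first term we treat even and odd $N$ separately and use \eqref{eq:phi}:
\[
 \sum_i\mathrm I_i^p\lesssim\|\cK_\nu\|_p^p\sum_N\av{g_N}z^p\le\|\cK_\nu\|_p^p\,\av{\Gamma^p}z .
\]
So it contributes $\lesssim\|\cK_\nu\|_p^pY_\nu$. If $F$ is supported on one level, then $\mathrm I_i\le2\|\phi_i\|_\infty\av\Gamma z$, and the contribution is $\lesssim\Delta_p(\cK_\nu)^pY_\nu$.

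For the second term we use the inequality
\[
 (y-2x)_+^p\lesssim y^p-x^p-px^{p-1}(y-x),\qquad x,y\ge0,
\]
which follows from strict convexity and homogeneity. Let $\mathcal E_h:=\sum_z\mu(z)\sum_N\av{g_N}z^p$, where $z$ runs over the binary words of length $h$ beginning with $o_\nu$. By Jensen's inequality, $\mathcal E_h$ is nondecreasing in $h$ and at most $Y_\nu$. The linear term of the inequality has mean zero. Hence, for $t\le\ell$,
\[
 \sum_{z\in Z_\nu}\ \sum_{z'\in\Omega_z(t)\cap T_0}\mu(z')e(z',z)^p\lesssim\sum_{h\ge h(o_\nu)}(\mathcal E_{h+t}-\mathcal E_h)\le\ell\,Y_\nu .
\]
Since $\mu(z)\le\eta^{-\ell}\mu(z_{i,t})$, the second term contributes at most a constant times
\[
 \frac{(\ell+1)^{p+1}}{G_\nu\eta^\ell}\sum_i\|\phi_i\|_\infty^p\,Y_\nu\lesssim\Delta_p(\cK_\nu)^pY_\nu .
\]

For the third term, fix a level $h(o_\nu)+j_0$. We claim that the sum over the $z\in Z_\nu$ on this level satisfies
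\[
 \sum_z\mu(z)\Bigl(\frac{b(a_j(z))}{b(z)}\av\Gamma{a_j(z)}\Bigr)^p\lesssim4^{-j}Y_\nu .
\]
If $j\le j_0$, this follows from \eqref{eq:decay}. If $j>j_0$, then $a_j(z)$ is a fixed ancestor $z'$ of $o_\nu$. It satisfies $b(z')/b(o_\nu)=\gamma^{-1}\Lambda^{1-(j-j_0)}$ and $\mu(o_\nu)\av\Gamma{z'}^p\le Y_\nu$, and we apply \eqref{eq:decay} with $j_0$ steps from $o_\nu$. This proves the claim. By Minkowski's inequality in $j$, the third term contributes $\lesssim\Delta_p(\cK_\nu)^pY_\nu$.

Summing over $\nu$ and using $\Delta_p(\cK_\nu)\le\|\cK_\nu\|_p$ finishes the proof.
\end{proof}

\subsection{Embedding the tree}
We place the word $x_1\dots x_h\in T$ at the point of $\Hn$ with
\[
 \xi'=\Bigl(\sum_{i\le h}x_i4^{-i},0,\dots,0\Bigr),\qquad\xi_n=4^{-h}.
\]
The root is $o$, and distinct vertices are uniformly separated. If the longest common prefix of two words has length $k$, then the numerator in \eqref{eq:dist} is comparable to $4^{-2k}$. Hence, with $L:=\log4$,
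\begin{equation}\label{eq:rough}
 d(x,y)=L\,d_T(x,y)+O(1)\quad(x,y\in T),\qquad q=e^{\kappa L}.
\end{equation}
Let $\pi\xi$ be a vertex nearest to $\xi$, with ties broken by a fixed enumeration of $T$, and let $|\xi|_T:=d(\xi,\pi\xi)$. Our weight is
\[
 w(\xi):=W(\pi\xi).
\]
The next lemma is a standard property of projections in hyperbolic spaces; we include the proof.

\begin{lemma}\label{lem:geo}
There is a constant $C_2$ such that, for $\xi,\zeta\in\Hn$ and $x\in T$:
\begin{enumerate}
\item $d(\xi,x)\ge|\xi|_T+Ld_T(\pi\xi,x)-C$;
\item $d(\xi,\zeta)\ge|\xi|_T+|\zeta|_T+Ld_T(\pi\xi,\pi\zeta)-C$ if $d_T(\pi\xi,\pi\zeta)>C_2$;
\item either $h(\pi\xi)\le C$, or $Lh(\pi\xi)+|\xi|_T=\log(1/\xi_n)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the four point condition \cite[III.H.1]{BH99}: among the three sums $d(\xi_1,\xi_2)+d(\xi_3,\xi_4)$ obtained by pairing four points, each is at most the maximum of the other two plus a constant.

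(a) Let $k$ be a large constant. The claim is trivial if $d_T(\pi\xi,x)\le k$. Otherwise let $u$ be the vertex of the tree path from $\pi\xi$ to $x$ with $d_T(\pi\xi,u)=k$. Since $d(\xi,u)\ge|\xi|_T$,
\[
 |\xi|_T+d(\pi\xi,x)\le\max\bigl\{|\xi|_T+d(u,x),\ d(\xi,x)+d(\pi\xi,u)\bigr\}+C .
\]
By \eqref{eq:rough} the first alternative is impossible for large $k$, and the second gives (a).

(b) By (a), $d(\xi,\pi\zeta)+d(\zeta,\pi\xi)\ge|\xi|_T+|\zeta|_T+2Ld_T(\pi\xi,\pi\zeta)-C$. The left-hand side is at most $\max\{|\xi|_T+|\zeta|_T,\ d(\xi,\zeta)+d(\pi\xi,\pi\zeta)\}+C$. The first alternative is impossible if $C_2$ is large.

(c) All vertices have Euclidean norm less than $\frac54$. If $\xi$ has Euclidean norm greater than $2$, then \eqref{eq:dist} gives $d(\xi,x)=d(\xi,o)+Lh(x)+O(1)$ for all $x\in T$, so $h(\pi\xi)\le C$. Otherwise $d(\xi,o)=\log(1/\xi_n)+O(1)$. By (a) and the triangle inequality, also $d(\xi,o)=|\xi|_T+Lh(\pi\xi)+O(1)$.
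\end{proof}

By (b), we may enlarge $C_2$ so that $d(\xi,\zeta)\le2$ implies $d_T(\pi\xi,\pi\zeta)\le C_2$. So $w$ is comparable to a constant on every unit ball, and $w\in A_{1,\mathrm{loc}}\subset\Aloc$.

\begin{proposition}[Transference]\label{prop:transfer}
\leavevmode
\begin{enumerate}
\item $\wk{\cM_R}\lesssim\wk{M_{LR+C}}$ and $\wk M\simeq\wk\cM$.
\item $\sup_\varrho\wk{A_\varrho}\lesssim1+\sup_r\wk{S_r}$.
\item If $\cM$ is of weak type on functions supported on one level, then $M$ is of weak type on functions supported in one slab.
\end{enumerate}
\end{proposition}

\begin{proof}
For a small constant $c$, the balls $B(x,c)$, $x\in T$, are disjoint and $\pi=x$ on $B(x,c)$. Given $F$, let $f:=\sum_xF(x)\chi_{B(x,c)}$. Then $\|f\|_{L^p(w)}\simeq\|F\|$, and by \eqref{eq:rough}, $A_{Lr+C}f\gtrsim S_rF(x)$ on $B(x,c)$. This proves the lower bounds in (a).

For the upper bounds, let $f\ge0$ and put
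\[
 \mathcal Lf(\xi):=M\bigl(f\chi_{\{\zeta:\,d_T(\pi\zeta,\pi\xi)\le C_2\}}\bigr)(\xi).
\]
The sets $\{\zeta:d_T(\pi\zeta,x)\le C_2\}$, $x\in T$, have bounded overlap, and $w\simeq W(x)$ on each of them. Since $M$ is bounded on unweighted $L^p$ \cite{CS74}, $\mathcal L$ is bounded on $L^p(w)$. For $\varrho<1$ we have $A_\varrho f\le\mathcal Lf$.

Let $X_s:=\{\zeta:Ls\le|\zeta|_T<L(s+1)\}$ for integers $s\ge0$. The set $X_s\cap\pi^{-1}(x)$ has volume $\lesssim q^s$. By H\"older's inequality, the function
\[
 F_s(x):=q^{-s}\int_{X_s\cap\pi^{-1}(x)}f\qquad\text{satisfies}\qquad\|F_s\|\lesssim q^{-s/p}\|f\|_{L^p(w)} .
\]
Let $\varrho\ge1$ and $\xi\in X_t$, and put $r:=\lfloor\varrho/L\rfloor+C$ with a large integer $C$. By Lemma~\ref{lem:geo}(b), a point $\zeta\in B(\xi,\varrho)\cap X_s$ which does not contribute to $\mathcal Lf(\xi)$ satisfies $d_T(\pi\xi,\pi\zeta)\le r-s-t$. The sphere of radius $k$ about $x$ in $T$ is covered by the slices in $S_kF(x)$. Therefore
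\[
 A_\varrho f(\xi)\lesssim\mathcal Lf(\xi)+\sum_{s,i\ge0}q^{-t-i}\,S_{r-s-t-i}F_s(\pi\xi).
\]
For any function $\Psi$ on $T$, the function $q^{-t}\chi_{X_t}\,\Psi\circ\pi$ has norm $\lesssim q^{-t/p'}\|\Psi\|_{p,\infty}$ in $L^{p,\infty}(w)$. Summing over $s,t,i$ gives (b). Bounding each $S_k$ by $\cM$ first gives the upper bound in (a). If $f$ is supported in one slab, then by Lemma~\ref{lem:geo}(c) each $F_s$ is supported on boundedly many levels. This gives (c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmC}}]
The norm equivalence follows from Propositions~\ref{prop:rays}(a), \ref{prop:encode} and~\ref{prop:transfer}(a). By Propositions~\ref{prop:rays}(c) and~\ref{prop:transfer}(b), the operators $A_\varrho$ are uniformly of weak type. So $w\in\cC_p$ by Lemmas~\ref{lem:disc} and~\ref{lem:C}. If $\sup_\nu\Delta_p(\cK_\nu)<\infty$, then Propositions~\ref{prop:rays}(b), \ref{prop:encode} and~\ref{prop:transfer}(c) give the weak type of $M$ on slabs. So $w\in\cP_p$ by Lemmas~\ref{lem:disc} and~\ref{lem:P}.
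\end{proof}

\section{Applications}\label{sec:app}

\subsection{Optimality of the logarithm}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmB}(c)}]
Let $\cK_\nu$ consist of the single kernel $\chi_{[0,\nu]}$, and take $\ell=\nu$. Then $\Delta_p(\cK_\nu)=1$, so the weight of Theorem~\ref{thmC} belongs to $\Aloc\cap\cP_p\cap\cC_p$. Moreover $H=h(o_\nu)+G_\nu+\nu\le C^\nu$.

Use the test function of Proposition~\ref{prop:encode} with $c=\chi_{[H,H+\nu]}$, and take $t_0=H$ in \eqref{eq:test}. The radii used are at most $3H$, and so
\[
 \sum_{v\in Z_\nu u_1}\epsilon(v)W(v)\,\cM_{3H}F(v)^p\ge(\nu+1)^p\mu(o_\nu)=(\nu+1)^{p-1}\|F\|^p .
\]
The values $\cM_{3H}F(v)$ in this sum lie strictly between $C^{-H}$ and $C^H$. We repeat the proof of \eqref{eq:lower} with these values and with $\lambda=C^{-H}$. It uses only points $v2^s$ with $s\lesssim H$. Hence $\wk{\cM_{CH}}\gtrsim\nu^{1/p'}$.

By Proposition~\ref{prop:transfer}(a), $\wk{M_R}\gtrsim\nu^{1/p'}$ whenever $R\ge C^\nu$. Since also $\wk{M_R}\ge1$, the claim follows.
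\end{proof}

\subsection{The Kakeya maximal function}
In this subsection constants may also depend on $d$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thmD}}]
It suffices to consider $\delta=1/N$ with $N=2^\nu$. Let $(e_i)$ be a maximal $\delta$-separated subset of $S^{d-1}$; it has $\simeq N^{d-1}$ elements. Let $V_i$ be the set of points of $\Z^d$ within distance $d$ of the segment $[0,Ne_i]$. Let $Q_N$ be the norm of the family $(\chi_{V_i})$ on $\Z^d$, defined in the same way as $\|\cK\|_p$.

Let $|e-e_i|\le\delta$. Every $\delta$-tube of direction $e$ is covered by boundedly many sets $\delta(a+V_i+[0,1)^d)$, $a\in\Z^d$. Conversely, each of these sets is covered by boundedly many such tubes. Replacing $|f|$ by its means over the cubes $\delta(x+[0,1)^d)$, we obtain the usual discretisation
\[
 \|K_\delta\|^p_{L^p\to L^p}\simeq\frac{N^{1-d}N^{-p}}{N^{-d}}\,Q_N^p=N^{1-p}Q_N^p .
\]

We pass to $\Z$ by the standard base $B$ expansion. Let $B:=2(N+d)+1$ and $\varphi(x):=\sum_{j=1}^dx_jB^{j-1}$. This homomorphism is injective on each $V_i$. We claim that the system $(\chi_{\varphi(V_i)})$ has norm comparable to $Q_N$.

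Given $g\ge0$ on $\Z^d$, put $c(t):=(\sum_{\varphi(x)=t}g(x)^p)^{1/p}$. Then $c$ has the same norm as $g$, and $c\circ\varphi\ge g$. This gives one inequality. Conversely, given $c\ge0$, let $g:=c\circ\varphi$ on the set $\{x:|x_j|\le2B\text{ for }j<d\}$, and $g:=0$ elsewhere. On this set $\varphi$ is boundedly many to one, so the norm of $g$ is at most a constant times that of $c$. Every $t_0\in\Z$ equals $\varphi(a)$ for some $a$ with $0\le a_j<B$ for $j<d$, and then $a+V_i$ lies in the set. This gives the other inequality.

Now let $\cK_\nu:=(N^{-1/p'-\alpha}\chi_{\varphi(V_i)})_i$. Then
\[
 \|\cK_\nu\|_p\simeq\delta^\alpha\|K_\delta\|_{L^p\to L^p},\qquad\Delta_p(\cK_\nu)^p\simeq N^{d-p-\alpha p}\le1 .
\]
We take for $w_{d,p,\alpha}$ the weight given by Theorem~\ref{thmC}.
\end{proof}

\subsection{Two sufficient conditions}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmE}}]
Take $\epsilon\equiv0$ in \eqref{eq:W}, and let $w=W\circ\pi$. By Propositions~\ref{prop:rays} and~\ref{prop:transfer}, $M$ is of weak type $(p,p)$.

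The binary words $v$ of length $N$ satisfy $d(o,v)=LN+O(1)$ and $\sum_vW(v)^{1-p'}=q^{p'N}$. Hence, for some integer $m=LN+O(1)$, the left-hand side of \eqref{eq:WP} is $\gtrsim q^{pN}\simeq e^{\kappa pm}$. So \eqref{eq:WP} fails.

Let $V$ be the set of binary words of length $N$ with the most probable number of zeros, which is $\eta N+O(1)$. Its elements have equal measure, and $\mu(V)\ge1/(N+1)$. Its cardinality $|V|\le2^N$ grows exponentially with $N$. Let $E:=\bigcup_{v\in V}B(v,c)$ and $E':=B(o,c)$, with $c$ as in the proof of Proposition~\ref{prop:transfer}. Then
\[
 w(E)\simeq q^{-pN}|V|^p\mu(V)^{1-p}\le\bigl(q^{-N}|V|\bigr)^p(N+1)^{p-1}.
\]
We apply \eqref{eq:AO} with $\varrho=LN+C$. Since $\alpha\ge\beta$ and $q^{-N}|V|\le1$, it gives
\[
 q^{-N}|V|\lesssim q^{(\beta-1)N}\bigl(q^{-N}|V|\bigr)^\beta(N+1)^{\alpha/p'},\qquad\text{that is,}\qquad|V|^{1-\beta}\lesssim(N+1)^{\alpha/p'}.
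\]
This is false for large $N$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

(1) \emph{Trees.} Sections~\ref{sec:cond} and~\ref{sec:general} use only that every vertex has one parent and $q\ge2$ children. So they also prove the analogues of Theorem~\ref{thmA} and Theorem~\ref{thmB}(a),(b) on homogeneous trees, where no local condition is needed.

(2) \emph{Restricted weak type.} The test functions in Proposition~\ref{prop:encode} take very different values on different levels. Do the conditions of Theorem~\ref{thmB} imply that $M$ maps $L^{p,1}(w)$ to $L^{p,\infty}(w)$?

(3) \emph{Higher rank.} Theorem~\ref{thmA} rests on the fact that a sphere is a union of slices attached to a single geodesic. Is there a packing characterisation of the weak type $(1,1)$ weights on noncompact symmetric spaces of higher rank?

\end{document}
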